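# Metric Entropy and Least Squares Estimation of a Convex Function in High Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study convex functions on the $d$-dimensional unit cube that are Lipschitz for the maximum norm, under the uniform distribution on the cube or on its vertices. Their $L_2$ metric entropy is $e^{\Theta(1/\varepsilon)}\ln d$ when $d\ge C/\varepsilon$. Least squares over a net therefore attains the minimax error, which is of order $1/\ln(2+n/\ln d)$ when $d\ge C\ln(2n)$. The class contains the fractionally subadditive (XOS) set functions, and we show that learning these under the uniform distribution takes $e^{\Theta(1/\varepsilon)}\ln d$ examples. This closes the gap between the exponents $1/\varepsilon$ and $1/\varepsilon^2$ left by Feldman and Vondrák (2015). The main tool is an inequality that bounds the description length of a random matrix in terms of those of its rows and columns.

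## 1 Introduction

Let $\mathcal C_d$ be the class of convex functions $f:[0,1]^d\to[0,1]$ with $|f(x)-f(y)|\le|x-y|_\infty$. Suppose that we observe $n$ independent copies of $(X,Y)$, where
$$Y=f(X)+\xi,\qquad \mathbf E(\xi\mid X)=0,\qquad \mathbf E\xi^2\le1,\tag{1}$$
the function $f\in\mathcal C_d$ is unknown, and $X$ is uniform on $[0,1]^d$ or on $\{0,1\}^d$. We ask how well $f$ can be estimated in $L_2$ when $d$ is large. No sparsity or additivity is assumed.

For fixed $d$ the theory is well developed. The least squares estimator was characterized by Kuosmanen (2008) and Seijo and Sen (2011). The entropy of the class has order $\varepsilon^{-d/2}$ (Bronshtein, 1976; Guntuboyina and Sen, 2013), and the minimax error has order $n^{-2/(d+4)}$ (see Kur et al., 2024). The constants in these results depend on $d$, so they do not address the range $d\ge\ln n$.

In high dimensions the question has been studied for the subclass
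$$\mathcal X_d=\Big\{x\mapsto\max_{a\in A}\langle a,x\rangle:\ A\subset\mathbb R_+^d\text{ finite and nonempty},\ |a|_1\le1\text{ for all }a\in A\Big\}.$$
On $\{0,1\}^d$ these are exactly the fractionally subadditive, or XOS, set functions with values in $[0,1]$ (Feige, 2009). They are a standard model for valuations in combinatorial auctions, and they include the monotone submodular functions with values in $[0,1]$ that vanish at the empty set.

Feldman and Vondrák (2016) learned XOS functions to $L_2$ error $\varepsilon$ from $2^{O(1/\varepsilon^4)}\ln d$ uniform examples. Feldman and Vondrák (2015) showed that such a function is $\varepsilon$-close to a polynomial of degree $O(1/\varepsilon)$ in $2^{O(1/\varepsilon)}$ variables, and that both bounds are sharp. They deduced that
$$\min\{d,2^{1/\varepsilon}\}^{O(1/\varepsilon)}\ln d$$
examples suffice and that $2^{\Omega(1/\varepsilon)}$ are necessary. For large $d$ the upper bound is $2^{O(1/\varepsilon^2)}\ln d$, and we know of no later improvement.

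Several other results are related. Austin (2016) proved that functions Lipschitz for the maximum norm are close to functions of few variables. Feldman, Kothari and Vondrák (2020) treat self-bounding functions in $L_1$, Biau (2026) monotone functions of bounded influence, and Bizeul and Klartag (2025) Euclidean Lipschitz functions. Lovett, Wu and Zhang (2021) approximate DNF formulas of width $w$ by formulas with $2^{O(w)}$ terms. Kelman et al. (2020) showed that a Boolean function of total influence $K$ is concentrated on $2^{O(K\log K)}$ Fourier coefficients, and they mention real-valued variants. They note that removing the logarithm would essentially settle the Fourier entropy conjecture.

We prove that the correct exponent is $1/\varepsilon$, with no logarithmic loss, and that the factor $\ln d$ is necessary. The upper bound holds for all of $\mathcal C_d$, without monotonicity, and under both designs. It comes from a direct bound on description length and does not pass through Fourier sparsity. Our results concern sample size only: the estimator is a search over a net, and we make no claim about running time.

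Section 2 derives the consequence of convexity that we need and defines the estimator. Section 3 states the main theorems and proves them from five lemmas, whose proofs occupy Section 4. Two standard auxiliary facts are in the Appendix.

## 2 Convexity and finite sample properties

We first fix notation. The letters $c,C$ denote positive absolute constants that may change between occurrences. Norms and inner products of functions refer to the uniform probability measure on their domain, and $\|\cdot\|=\|\cdot\|_2$.

For a vertex $x$ of a discrete cube, $x^i$ and $x^R$ are obtained by flipping the coordinate $i$, or all coordinates in $R$. Put
$$\partial_ig(x)=\tfrac12\big(g(x)-g(x^i)\big),\qquad|\nabla g|=\sum_i|\partial_ig|,\qquad I(g)=\sum_i\|\partial_ig\|_1,\qquad L=\sum_i\partial_i .$$
The characters $\chi_S(x)=(-1)^{\sum_{i\in S}x_i}$ satisfy $L\chi_S=|S|\chi_S$. We write $g^{>\lambda}$ for the part of the Fourier expansion of $g$ with $|S|>\lambda$. A *translate* of $g$ is a function $x\mapsto g(x^R)$. The operator $e^{-tL}$ is an average of translations, so it increases neither the $L_p$ norms nor $I$.

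### 2.1 Subgradients and sensitivity

The values of a convex function on a finite set obey a finite system of subgradient inequalities. This is the dual characterization of Kuosmanen (2008) and Seijo and Sen (2011, Lemma 2.2), of which we need only the necessity. For $f\in\mathcal C_d$, subgradients at interior points have $\ell_1$ norm at most one. By passing to a limit, every vertex $x$ also has such a subgradient. If $a_i(x)$ is the absolute value of its $i$th component, then
$$f(x)-f(x^R)\le\sum_{i\in R}a_i(x)\quad\text{for all }R,\qquad\qquad\sum_ia_i(x)\le1.\tag{2}$$

These inequalities limit how much $f$ can decrease. The next lemma shows that they also limit its typical increase. For XOS functions, Feldman and Vondrák (2015) proved a related second moment bound. The counting in our proof follows the encoding idea of Razborov (1995).

**Lemma 2.1.** *Every $f\in\mathcal C_d$ satisfies $\||\nabla f|\|_4\le C$ on $\{0,1\}^d$.*

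**Proof.** Let $u_i(x)=(f(x^i)-f(x))_+$ and $u=\sum_iu_i$. By (2), $2|\nabla f|\le1+u$. Call a set $Q$ of four coordinates *good at $x$* if
$$a_j(x^i)\le u_j(x)/8\qquad\text{for all distinct }i,j\in Q.$$

Suppose that $u(x)\ge192$, and draw $i_1,\dots,i_4$ independently with probabilities $u_i(x)/u(x)$. For $p\ne q$, the event $a_{i_q}(x^{i_p})>u_{i_q}(x)/8$ has probability at most $8/u(x)$, since $\sum_ja_j(x^{i_p})\le1$. This event contains $\{i_p=i_q\}$, because $a_i(x^i)\ge u_i(x)$. So the four draws form a good set with probability at least $1/2$. Hence, for every $x$,
$$u(x)^4\le192^4+48\sum_{Q\text{ good at }x}\ \prod_{i\in Q}u_i(x).\tag{3}$$

Let $Q$ be good at $x$, let $\emptyset\ne R\subset Q$, and let $i$ maximize $u_i(x)$ over $R$. We may assume that $u_j(x)>0$ for all $j\in Q$. Applying (2) at $x^i$ gives
$$f(x^R)\ge f(x)+u_i(x)-\tfrac38u_i(x)\ge f(x)+\tfrac12u_i(x).$$
Applying (2) at $x^R$, we find $j\in R$ with $a_j(x^R)\ge u_i(x)/8\ge u_j(x)/8$.

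Start from $R=Q$, remove this $j$, and repeat. We obtain an ordering $j_1,\dots,j_4$ of $Q$ and points $y_1=x^Q$, $y_{p+1}=y_p^{j_p}$ such that
$$\prod_{i\in Q}u_i(x)\le8^4\prod_{p=1}^4a_{j_p}(y_p).$$
The tuple $(y_1,j_1,\dots,j_4)$ determines $(x,Q)$. For fixed $y_1$, summing the last product over $j_4,j_3,j_2,j_1$ in this order gives at most one. Averaging (3) over $x$ therefore yields $\|u\|_4^4\le192^4+48\cdot8^4$. $\square$

### 2.2 The estimator

For a class $\mathcal F$ and a measure $\mu$, let $N(\varepsilon,\mathcal F,\mu)$ be the largest size of a subset of $\mathcal F$ whose pairwise $L_2(\mu)$ distances exceed $\varepsilon$. Fix such a subset $\mathcal N$ of maximal size. Every member of $\mathcal F$ is within $\varepsilon$ of $\mathcal N$. Our estimator $\hat f_{n,\varepsilon}$ minimizes $\sum_i(Y_i-g(X_i))^2$ over $g\in\mathcal N$.

**Lemma 2.2.** *Let $\mathcal F\subset\mathcal C_d$, $X\sim\mu$, $\mathbf EY^2\le2$ and $f_0(x)=\mathbf E(Y\mid X=x)$. Then*
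$$\mathbf E\|\hat f_{n,\varepsilon}-f_0\|^2\le\min_{g\in\mathcal N}\|g-f_0\|^2+C\sqrt{\ln(2|\mathcal N|)/n}.$$

**Proof.** Put $\ell_g=g(X)^2-2Yg(X)$. Then $\mathbf E\ell_g=\|g-f_0\|^2-\|f_0\|^2$, and the estimator minimizes the empirical mean of $\ell_g$. Its excess risk is thus at most twice the largest deviation between the empirical and true means of the $\ell_g$. Since $|\ell_g|\le1+2|Y|$, symmetrization and Lemma A.1 bound the expectation of this deviation by $C\sqrt{\ln(2|\mathcal N|)/n}$. $\square$

## 3 Entropy and rates of estimation

### 3.1 The designs

Let $\mu_d$ and $\nu_d$ be the uniform distributions on $\{0,1\}^d$ and $[0,1]^d$. Throughout this section $(\mathcal F,\mu)$ is one of the pairs
$$(\mathcal X_d,\mu_d),\qquad(\mathcal C_d,\mu_d),\qquad(\mathcal C_d,\nu_d).$$

### 3.2 Main results

**Theorem 3.1.** *For all $d\ge1$ and $0<\varepsilon\le1$,*
$$\ln N(\varepsilon,\mathcal F,\mu)\le e^{C/\varepsilon}\ln(2d).$$
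*If $\varepsilon\le c$ and $d\ge C/\varepsilon$, then also $\ln N(\varepsilon,\mathcal F,\mu)\ge e^{c/\varepsilon}\ln d$.*

The second result gives the minimax error in model (1) up to absolute constants.

**Theorem 3.2.** *Put $r_{n,d}=1/\ln\big(2+n/\ln(2d)\big)$.*

*(i) For all $n$ and $d$ there is a choice of $\varepsilon$ for which $\sup_{f\in\mathcal F}\mathbf E\|\hat f_{n,\varepsilon}-f\|^2\le Cr_{n,d}^2$.*

*(ii) If $d\ge C\ln(2n)$ and $\xi$ is standard normal and independent of $X$, then every estimator $\hat f$ satisfies $\sup_{f\in\mathcal F}\mathbf E\|\hat f-f\|^2\ge cr_{n,d}^2$.*

The third result determines the sample complexity of XOS functions.

**Theorem 3.3.** *Let $0<\varepsilon\le1$.*

*(i) Given $\lceil e^{C/\varepsilon}\ln(2d)\rceil$ uniform examples of any $f_0:\{0,1\}^d\to[0,1]$, one can find $\hat f\in\mathcal X_d$ such that, with probability at least $2/3$,*
$$\|\hat f-f_0\|\le\inf_{f\in\mathcal X_d}\|f-f_0\|+\varepsilon.$$

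*(ii) Let $\varepsilon\le c$ and $d\ge C/\varepsilon$. A procedure that learns every $f\in\mathcal X_d$ to $L_2(\mu_d)$ error $\varepsilon$ with probability $2/3$ needs at least $e^{c/\varepsilon}\ln d$ examples. This remains true if it chooses the points of $\{0,1\}^d$ adaptively and observes exact values.*

Convexity is essential here. Self-bounding functions with values in $[0,1]$ satisfy the case of (2) in which $R$ is a singleton, yet they require $2^{\Omega(1/\varepsilon^2)}$ examples (Feldman and Vondrák, 2015).

### 3.3 Proof of the main results

All random functions in the proof of the upper bound take finitely many values. When we assert that one exists, we allow the probability space to be enlarged. We write $H$ for Shannon entropy in nats. We use Fano's inequality in the following form: if a uniform element of a finite set $\mathcal P$ can be recovered from some data with probability $p$, then its mutual information with the data is at least $p\ln|\mathcal P|-\ln2$.

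*Proof of Theorem 3.1.* We will approximate an arbitrary random element of the class by a random function of small entropy. The argument has six steps.

**Step I.** Suppose that each row and each column of a random matrix has a short description. We show that the whole matrix then has a description whose length is roughly the product of the two lengths. When the squared errors are summed over all dyadic lengths, the row and column errors add with constant exactly one. This is what allows the lemma (proved in Section 4.1) to be iterated.

**Lemma 3.1.** *Let $\mathcal Y,\mathcal Z$ be finite sets, $U\ge1$ an integer, $A,M\ge1$ and $0<\delta\le1$. Let $G$ and $R_s,\Gamma_s$, $0\le s<U$, be random functions on $\mathcal Y\times\mathcal Z$ such that $|R_s|,|\Gamma_s|\le M$ and*
$$H(R_s(\cdot,z))\le A2^s,\qquad H(\Gamma_s(y,\cdot))\le A2^s\qquad\text{for all }y,z,s.$$
*Then there are random functions $G_u$, $0\le u<U$, with $H(G_u)\le3UA^2M^4\delta^{-2}2^u$ and*
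$$\sum_u\mathbf E\|G-G_u\|^2\le\sum_s\mathbf E\|G-R_s\|^2+\sum_s\mathbf E\|G-\Gamma_s\|^2+2U^2\delta.$$

**Step II.** We need a crude description to start from. Fix a sufficiently large absolute integer $\lambda_*\ge144$. For integers $\lambda\ge\lambda_*$ and functions $g$ on a discrete cube, define
$$\mathcal K_\lambda=\{h:\|h\|_\infty\le2^{\sqrt\lambda},\ I(h)\le2^{\sqrt\lambda}\},\qquad\rho_\lambda(g)=\operatorname{dist}(g,\mathcal K_\lambda)^2+\|g^{>\lambda}\|^2+\lambda^{-12}.$$
The functional $\rho_\lambda$ is convex and translation invariant. Let $g^V$ denote the average of $g$ over the coordinates outside $V$. The next lemma (proved in Section 4.2) is a form of the junta theorem of Friedgut (1998), as extended to real-valued functions by Feldman and Vondrák (2016).

**Lemma 3.2.** *Fix a set $J$ of at most $m$ coordinates, where $m\ge1$. To each $g$ that depends only on $J$ one can assign a set $V=V(g)\subset J$ and a function $g^*$ such that*
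$$|V|\le2^{13\lambda},\qquad\|g-g^V\|^2\le2\rho_\lambda(g),\qquad\|g-g^*\|^2\le16\rho_\lambda(g).$$
*The logarithm of the number of possible functions $g^*$ is at most $2^{15\lambda^2}\ln(2m)$.*

**Step III.** We now iterate Lemma 3.1 along a binary tree. Fix $k=2^j$, an integer $\lambda_0\ge\lambda_*$ and a labelling $\pi:\{1,\dots,d\}\to\{0,1\}^j$. Put $\lambda_l=2^l\lambda_0$. A binary word $w$ of length $j-l$ is a *node of height $l$*. Its block $D_w$ consists of the coordinates whose labels begin with $w$.

For $g$ on $\{0,1\}^{D_w}$, write $g=g(y,z)$ according to the partition $D_w=D_{w0}\cup D_{w1}$, and define recursively
$$\mathcal E_w(g)=\lambda_l^4\rho_{\lambda_l}(g)+\mathcal E'_w(g),\qquad\mathcal E'_w(g)=\operatorname*{ave}_z\mathcal E_{w0}(g(\cdot,z))+\operatorname*{ave}_y\mathcal E_{w1}(g(y,\cdot)),$$
with $\mathcal E'_w=0$ at height zero. Both functionals are convex and translation invariant. The following lemma is proved in Section 4.3.

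**Lemma 3.3.** *Let $w$ have height $l$. Let $G$ be a random function on $\{0,1\}^{D_w}$ that depends only on a fixed set of at most $m$ coordinates, where $m\ge1$. Then there are random functions $G_s$, $0\le s<8\lambda_l^3$, with*
$$H(G_s)\le e^{C\lambda_0^22^l}\,2^s\ln(2m),\qquad\sum_s\mathbf E\|G-G_s\|^2\le15\,\mathbf E\,\mathcal E_w(G).$$

**Step IV.** We apply this to one band of frequencies at a time. Fix a smooth function $\eta:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Let $\psi(t)=\eta(t)-\eta(2t)$. The labelling is chosen at random, a device for reducing degree that Kelman et al. (2020) use in building on Bourgain and Kalai (1997). The proof of the next lemma is in Section 4.4.

**Lemma 3.4.** *Let $f:\{0,1\}^d\to\mathbb R$ satisfy $\||\nabla f|\|_4\le1$, and let $F=k\psi(L/k)f$. If the labels $\pi(i)$ are independent and uniform, then at the root $\varnothing$ of the tree*
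$$\mathbf E_\pi\,\mathcal E_\varnothing(F)\le Ck\lambda_0^{-8}.$$

**Step V.** We can now prove the upper bound. Let $f$ be a random function on $\{0,1\}^d$ with values in $[0,1]$ and $\||\nabla f|\|_4\le1$. Put $F_j=2^j\psi(L/2^j)f$.

By Lemma 3.4, some fixed labelling gives $\mathbf E\,\mathcal E_\varnothing(F_j)\le C2^j\lambda_0^{-8}$. Apply Lemma 3.3 at the root, and take the best of the approximations with $s<2^j$. This yields $\hat F_j$ with
$$\mathbf E\|F_j-\hat F_j\|^2\le C\lambda_0^{-8},\qquad H(\hat F_j)\le e^{C\lambda_0^22^j}\ln(2d).\tag{4}$$

Let $K=2^b$ with $b\ge0$ an integer, and let $\bar f$ be the mean of $f$ over the cube. Then
$$\eta(L/K)f=\bar f+\sum_{j=0}^b2^{-j}F_j,\qquad\|f-\eta(L/K)f\|\le\|Lf\|/K\le1/K.$$
For the $j$th term use (4) with $\lambda_0=\lceil\lambda_*2^{(b-j)/2}\rceil$. Its entropy is at most $e^{CK}\ln(2d)$. Its root mean square error is at most $C2^{-j}4^{j-b}=C2^{j-b}/K$. Round $\bar f$ to a multiple of $1/K$ and add all the terms. We obtain $\hat f$ with
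$$\mathbf E\|f-\hat f\|^2\le C/K^2,\qquad H(\hat f)\le e^{CK}\ln(2d).\tag{5}$$
By Lemma 2.1 and rescaling, (5) holds for every random element $f$ of $\mathcal C_d$.

Now let $\mathcal P\subset\mathcal C_d$ be a finite set with pairwise $L_2(\mu_d)$ distances above $\varepsilon$, and let $f$ be uniform on $\mathcal P$. Choose $K$ of order $1/\varepsilon$ so that the error in (5) is at most $\varepsilon^2/16$. By Markov's inequality, the point of $\mathcal P$ nearest to $\hat f$ equals $f$ with probability at least $3/4$. Fano's inequality gives $\frac34\ln|\mathcal P|\le H(\hat f)+\ln2$. This proves the upper bound under $\mu_d$.

For $\nu_d$, take $q=\lceil\log_2(4/\varepsilon)\rceil$. Given $f\in\mathcal C_d$, define $\tilde f(w)=f(x)$, where $x_i=\sum_{p=1}^q2^{-p}w_{ip}$. Then $\tilde f\in\mathcal C_{dq}$. If $X\sim\nu_d$, the array $W$ of the first $q$ binary digits of its coordinates has law $\mu_{dq}$, and $|f(X)-\tilde f(W)|\le\varepsilon/4$. Hence
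$$N(\varepsilon,\mathcal C_d,\nu_d)\le N(\varepsilon/2,\mathcal C_{dq},\mu_{dq}),$$
and the upper bound follows in this case too.

**Step VI.** The lower bound comes from the following construction (see Section 4.5).

**Lemma 3.5.** *Let $k\ge4$ be an integer and $d\ge2k$. There is a finite set $\mathcal P\subset\mathcal F$ with pairwise distances at least $c/k$ and*
$$\ln|\mathcal P|\ge\tfrac18e^{k/8}\ln d.$$
*When $\mu=\mu_d$, the set $\{f(x):f\in\mathcal P\}$ has at most two elements for each vertex $x$.*

Taking $k$ to be a small multiple of $1/\varepsilon$ completes the proof of Theorem 3.1. $\square$

*Proof of Theorem 3.2.* Let $t=n/\ln(2d)$. If $t$ is below an absolute constant, (i) is trivial. Otherwise take $\varepsilon=2C/\ln t$, with $C$ as in Theorem 3.1, so that $\ln|\mathcal N|\le\sqrt t\,\ln(2d)$. Lemma 2.2 bounds the risk by $\varepsilon^2+Ct^{-1/4}\le Cr_{n,d}^2$.

For (ii), use Lemma 3.5 with $k=\lceil C/r_{n,d}\rceil$, where $C$ is large enough that $\ln|\mathcal P|\ge3n$. The assumption on $d$ ensures $d\ge2k$. The Kullback–Leibler divergence between the laws of the sample under two members of $\mathcal P$ is at most $n/2$. By Fano's inequality, a uniform member of $\mathcal P$ cannot be recovered with probability above $1/2$. Any estimator therefore has error at least $c/(2k)$ with probability at least $1/2$. $\square$

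*Proof of Theorem 3.3.* For (i), use $\hat f_{n,\varepsilon/2}$ with $\mathcal F=\mathcal X_d$ and $n\ge C\varepsilon^{-4}\ln(2|\mathcal N|)$. By Lemma 2.2 and Markov's inequality, with probability at least $2/3$ its squared error exceeds the smallest squared error in $\mathcal N$ by at most $\varepsilon^2/4$. This gives the stated bound, and Theorem 3.1 bounds $n$.

For (ii), use Lemma 3.5 with $k$ a small multiple of $1/\varepsilon$, so that the pairwise distances exceed $2\varepsilon$. A successful learner identifies a uniform member of $\mathcal P$ with probability at least $2/3$. Given the point at which it is observed, each value carries at most $\ln2$ nats of information. Thus $n\ln2\ge\frac23\ln|\mathcal P|-\ln2$. $\square$

## 4 Proofs of the lemmas

### 4.1 Proof of Lemma 3.1

Let $W_U$ consist of $G$ and all the $R_s$ and $\Gamma_s$. We will construct a Markov chain $W_U,W_{U-1},\dots,W_0$ of successively coarser descriptions. For functions of $W_U$, write $\mathbf E_u=\mathbf E(\cdot\mid W_u)$ and $\Delta_u=\mathbf E_{u+1}-\mathbf E_u$. By the Markov property, $\mathbf E_u$ is also the conditional expectation given $W_0,\dots,W_u$. So the $\Delta_u$ are orthogonal martingale differences. The chain will satisfy
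$$H(W_u)\le3UA^2M^4\delta^{-2}2^u,\qquad\sum_{s=0}^u\mathbf E\langle\Delta_uR_s,\Delta_u\Gamma_{u-s}\rangle\le U\delta\qquad(0\le u<U).\tag{6}$$

Suppose that $W_{u+1}$ has been constructed. We sample from conditional laws, as in Maurey's empirical method (Pisier, 1981). For $0\le s\le u$ let $n_s=\lceil2A2^sM^4\delta^{-2}\rceil$. Draw independent uniform points $y_{s,p}\in\mathcal Y$, $1\le p\le n_s$, and call this array $\mathbf y$. Using fresh randomness for each $(s,p)$, draw $\Gamma^{s,p}$ from the conditional law of $\Gamma_{u-s}$ given $W_{u+1}$. Record only the columns
$$\Xi=\big(\Gamma^{s,p}(y_{s,p},\cdot)\big)_{s,p},\qquad\text{and put }W=(\mathbf y,\Xi).$$

Fix $s$, and write $R=R_s$ and $\bar\Gamma=\mathbf E_{u+1}\Gamma_{u-s}$. For $z\in\mathcal Z$ and $r:\mathcal Y\to[-M,M]$, let
$$Z(r,z)=\frac1{n_s}\sum_pr(y_{s,p})\Gamma^{s,p}(y_{s,p},z)-\operatorname*{ave}_y\,r(y)\bar\Gamma(y,z).$$
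Given $W_{u+1}$, this is an average of $n_s$ independent centred variables, each confined to an interval of length $2M^2$. Hoeffding's lemma gives
$$\mathbf Ee^{tZ(r,z)}\le e^{t^2M^4/(2n_s)}\qquad(t>0).\tag{7}$$
Also $\mathbf EZ(R(\cdot,z),z)=0$, because $R$ and $W$ are conditionally independent given $W_{u+1}$.

Draw $R'$ from the conditional law of $R$ given $W$, again with fresh randomness. The pairs $(R',W)$ and $(R,W)$ have the same law, and the first term of $Z(r,z)$ depends only on $r$, $z$ and $W$. Subtracting the two expectations therefore gives
$$\begin{aligned}\operatorname*{ave}_z\mathbf EZ(R'(\cdot,z),z)&=\mathbf E\langle R-R',\bar\Gamma\rangle=\mathbf E\big\langle\mathbf E_{u+1}R-\mathbf E(R\mid W),\,\bar\Gamma\big\rangle\\&=\mathbf E\big\langle\mathbf E_{u+1}R-\mathbf E(R\mid W),\ \bar\Gamma-\mathbf E(\Gamma_{u-s}\mid W)\big\rangle.\end{aligned}\tag{8}$$
The last equality holds because the first factor has conditional mean zero given $W$. Since $H(R'(\cdot,z))\le A2^s$, inequality (7) and Lemma A.1 bound the left side of (8) by $(2M^4A2^s/n_s)^{1/2}\le\delta$.

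Sum (8) over $s$. The array $\mathbf y$ is independent of $W_U,\dots,W_{u+1}$, so there is a fixed value of $\mathbf y$ for which the conditional sum is at most $U\delta$. Fix that value and put $W_u=\Xi$. This gives the second part of (6). The first part holds because $\Gamma^{s,p}$ has the law of $\Gamma_{u-s}$, so that
$$H(W_u)\le\sum_{s=0}^un_sA2^{u-s}\le3UA^2M^4\delta^{-2}2^u.$$

Put $G_u=\mathbf E_uG$. For vectors $g,r,\gamma$ in a Hilbert space, expanding $\|g-r-\gamma\|^2\ge0$ gives
$$\|g\|^2\le\|g-r\|^2+\|g-\gamma\|^2+2\langle r,\gamma\rangle.$$
Apply this to $\Delta_uG$, $\Delta_uR_s$ and $\Delta_u\Gamma_{u-s}$. Take expectations and sum over $0\le s\le u<U$. The left side becomes
$$\sum_u(u+1)\,\mathbf E\|\Delta_uG\|^2=\sum_u\mathbf E\|G-G_u\|^2.$$
On the right, orthogonality gives $\sum_u\mathbf E\|\Delta_u(G-R_s)\|^2\le\mathbf E\|G-R_s\|^2$ for each $s$, and likewise for each $\Gamma_s$. By (6), the inner products contribute at most $2U^2\delta$. $\square$

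### 4.2 Proof of Lemma 3.2

Let $h$ be the point of $\mathcal K_\lambda$ nearest to $g$. By uniqueness and translation invariance, $h$ depends only on $J$. Let
$$V=\{i:\|\partial_ih\|_1\ge2^{-12\lambda}\}.$$
Then $V\subset J$ and $|V|\le2^{13\lambda}$.

The hypercontractive inequality states that $\sum_S2^{-|S|}\hat v(S)^2\le\|v\|_{3/2}^2$ for every function $v$ on the cube (O'Donnell, 2014, Chapter 9). For $i\notin V$ it gives
$$\sum_{S\ni i,\ |S|\le\lambda}\hat h(S)^2\le2^\lambda\|\partial_ih\|_\infty^{2/3}\|\partial_ih\|_1^{4/3}\le2^{-2\lambda}\|\partial_ih\|_1.$$
The sum of the right side over $i\notin V$ is at most $2^{-\lambda}\le\lambda^{-12}$. Let $\Pi$ be the projection onto the characters with $S\subset V$ and $|S|\le\lambda$. Then
$$\|g-g^V\|^2\le\|g-\Pi g\|^2\le\|g^{>\lambda}\|^2+2\|g-h\|^2+2\lambda^{-12}\le2\rho_\lambda(g).$$

The function $\Pi h$ has at most $(|V|+1)^\lambda\le2^{14\lambda^2}$ coefficients, each bounded by $2^\lambda$. Round them towards zero to multiples of $2^{-8\lambda^2}$, and call the result $g^*$. The squared rounding error is at most $\lambda^{-12}$, so
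$$\|g-g^*\|\le\|g-\Pi g\|+\|g-h\|+\lambda^{-6}\le4\rho_\lambda(g)^{1/2}.$$
There are at most $(2m)^{2^{13\lambda}}$ choices of $V$ and at most $2^{9\lambda^2}$ choices of each coefficient. This gives the stated count. $\square$

### 4.3 Proof of Lemma 3.3

Define
$$A_0=2^{15\lambda_0^2},\quad A_l=2^{C_1\sqrt{\lambda_l}}A_{l-1}^2,\qquad\kappa_0=14,\quad\kappa_l=(1+1/\lambda_l)\kappa_{l-1},$$
where $C_1$ is a large absolute constant. Then $\kappa_l\le15$ and
$$2^{-l}\log_2A_l\le15\lambda_0^2+C_1\sqrt{\lambda_0}\sum_{p\ge1}2^{-p/2}\le C\lambda_0^2.$$
So it suffices to prove by induction on $l$ that
$$H(G_s)\le A_l2^s\ln(2m),\qquad\sum_{s<8\lambda_l^3}\mathbf E\|G-G_s\|^2\le\kappa_l\,\mathbf E\,\mathcal E_w(G).\tag{9}$$
For $l=0$, take $G_s=G^*$ from Lemma 3.2 for every $s$, and use $128\lambda_0^3\le\lambda_0^4$.

Let $l\ge1$. Write $\lambda=\lambda_l$, $\rho=\rho_\lambda(G)$ and $U=\lambda^3=8\lambda_{l-1}^3$. For $U\le s<8U$ we again take $G_s=G^*$. The entropy bound holds because $\lambda^3\ge15\lambda^2$. These terms contribute at most $112\lambda^3\,\mathbf E\rho\le\lambda^4\,\mathbf E\rho$ to the sum.

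For $s<U$, let $V=V(G)$ and $G'=G^V$. Then $H(V)\le2^{13\lambda}\ln(2m)$. Since $G'$ is an average of translates of $G$, we have $\mathcal E'_w(G')\le\mathcal E'_w(G)$.

Condition on $V$. Then $G'$ depends on a fixed set of at most $2^{13\lambda}$ coordinates. Apply the induction hypothesis to every row $G'(\cdot,z)$ and every column $G'(y,\cdot)$, generating the approximations independently given $G$. They form functions $R_s$ and $\Gamma_s$, $s<U$, whose rows and columns, respectively, have conditional entropy at most $10\lambda A_{l-1}2^s$. Moreover,
$$\sum_{s<U}\mathbf E\big(\|G'-R_s\|^2+\|G'-\Gamma_s\|^2\ \big|\ V\big)\le\kappa_{l-1}\mathbf E\big(\mathcal E'_w(G)\mid V\big).$$

Let $[\,\cdot\,]$ denote truncation to $[-M,M]$, where $M=2^{\sqrt\lambda}$. Truncation increases neither entropies nor distances. Still conditionally on $V$, apply Lemma 3.1 to $[G']$, $[R_s]$ and $[\Gamma_s]$, with $A=10\lambda A_{l-1}$ and $\delta=\lambda^{-18}$. After removing the conditioning, the resulting functions satisfy
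$$H(G_s)\le2^{13\lambda}\ln(2m)+300\lambda^{41}2^{4\sqrt\lambda}A_{l-1}^22^s\le A_l2^s\ln(2m).$$
Here we used $A_{l-1}^2\ge2^{13\lambda}$ and the choice of $C_1$. Since $2U^2\delta=2\lambda^{-12}\le2\rho$, we also have
$$\sum_{s<U}\mathbf E\|[G']-G_s\|^2\le\kappa_{l-1}\mathbf E\,\mathcal E'_w(G)+2\,\mathbf E\rho.$$

It remains to replace $[G']$ by $G$. The members of $\mathcal K_\lambda$ are bounded by $M$, so
$$\|G-[G']\|\le\|G-[G]\|+\|G-G'\|\le(1+\sqrt2)\sqrt\rho.$$
Consequently $\|G-G_s\|^2\le(1+1/\lambda)\|[G']-G_s\|^2+12\lambda\rho$. Adding all the contributions gives
$$\sum_{s<8U}\mathbf E\|G-G_s\|^2\le\kappa_l\,\mathbf E\,\mathcal E'_w(G)+14\lambda^4\,\mathbf E\rho\le\kappa_l\,\mathbf E\,\mathcal E_w(G),$$
which is (9). $\square$

### 4.4 Proof of Lemma 3.4

Let $T=e^{-L/k}$ and
$$g=k(f-Tf)=k\int_0^{1/k}e^{-tL}Lf\,dt.$$
The second expression gives $\|g\|_4\le1$, and the first gives $I(g)\le2kI(f)\le2k$. We have $F=\varphi(T)g$, where $\varphi(y)=\psi(-\ln y)/(1-y)$ is smooth on $[0,1]$ and vanishes near both endpoints. In particular $\|F\|\le C$. Also, $F$ has degree at most $2k$.

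For an integer $r\ge1$, let $p_r$ be the polynomial that Lemma A.2 provides for $\varphi$. Let $g_r$ be the truncation of $g$ to $[-2^r,2^r]$. Then $\|g-g_r\|\le2^{-r}\|g\|_4^2\le2^{-r}$ and $I(g_r)\le2k$. The spectrum of $T$ lies in $[0,1]$, and its powers are averages of translations. Hence $h_r=p_r(T)g_r$ satisfies
$$\|F-h_r\|\le Cr^{-12},\qquad\|h_r\|_\infty\le C\,12^r,\qquad I(h_r)\le C\,6^rk.\tag{10}$$

Fix a node $w$ of height $l$, and put $\lambda=\lambda_l$ and $r=\lfloor\sqrt\lambda/12\rfloor$. Each coordinate belongs to $D_w$ independently with probability $2^l/k$. Let a subscript $z$ denote restriction to a uniform random assignment of the coordinates outside $D_w$. Below, $\mathbf E$ averages over $\pi$ and $z$.

By (10), $\mathbf E\,I((h_r)_z)\le C6^r\lambda$. Also $\|h_r\|_\infty\le2^{\sqrt\lambda}$, provided $\lambda_*$ is large enough. Markov's inequality shows that $(h_r)_z\notin\mathcal K_\lambda$ with probability at most $C6^r\lambda2^{-\sqrt\lambda}$. On that event we compare it with $0\in\mathcal K_\lambda$. Since $12^2\cdot6<2^{10}$, we obtain
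$$\mathbf E\operatorname{dist}(F_z,\mathcal K_\lambda)^2\le Cr^{-24}+C\lambda2^{10r-\sqrt\lambda}\le C\lambda^{-12}.$$

For $|S|\le2k$, the variable $|S\cap D_w|$ is binomial with mean at most $2\lambda/\lambda_0$. Therefore
$$\mathbf E\|(F_z)^{>\lambda}\|^2=\sum_S\hat F(S)^2\,\mathbf P(|S\cap D_w|>\lambda)\le C(2e/\lambda_0)^\lambda\le C\lambda^{-12}.$$

We conclude that $\mathbf E\rho_\lambda(F_z)\le C\lambda^{-12}$. There are $k2^{-l}$ nodes of height $l$, so unfolding the definition of $\mathcal E_\varnothing$ gives
$$\mathbf E_\pi\,\mathcal E_\varnothing(F)\le C\sum_{l=0}^jk2^{-l}\lambda_l^{-8}\le Ck\lambda_0^{-8}.\qquad\square$$

### 4.5 Proof of Lemma 3.5

Write $x=(y,z)$, where $y$ has $k$ coordinates and $z$ has $q=d-k\ge4$. In each design we choose a set $\mathcal V\subset\{0,1\}^k$ with $|\mathcal V|\ge e^{k/8}$. To every map $\sigma:\mathcal V\to\{1,\dots,q\}$ we then attach a function $f_\sigma$.

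Take a maximal family of maps, any two of which differ on at least a quarter of $\mathcal V$. It has at least
$$q^{3|\mathcal V|/4}2^{-|\mathcal V|}\ge q^{|\mathcal V|/4}\ge d^{|\mathcal V|/8}$$
members. It remains to construct the $f_\sigma$ so that $\|f_\sigma-f_{\sigma'}\|\ge c/k$ for any two of these maps.

*The discrete design.* Let $\mathcal V=\{0,1\}^k\setminus\{0\}$ and
$$f_\sigma(y,z)=\frac1{2k+1}\max_{v\in\mathcal V}\Big\{\frac{k+|v|_1}{|v|_1}\langle v,y\rangle+z_{\sigma(v)}\Big\}\in\mathcal X_d.$$
Let $y\in\mathcal V$. For $v\ne y$, the first term in braces is at most $k+|y|_1-1$. This is clear when $v\le y$. Otherwise it follows from $\langle v,y\rangle\le\min\{|y|_1,|v|_1-1\}$ and $|v|_1\le k$. Hence
$$f_\sigma(y,z)=\frac{k+|y|_1+z_{\sigma(y)}}{2k+1}.$$
For $y=0$ the value is $0$ or $1/(2k+1)$. This proves both the separation and the two-value property.

*The continuous design.* Let $\mathcal V$ be a maximal linear binary code of length $k$ with minimum distance at least $k/4$. By maximality, every vertex is at distance less than $k/4$ from $\mathcal V$. Hoeffding's inequality then gives $|\mathcal V|\ge e^{k/8}$. For $v\in\mathcal V$, the map $y\mapsto|y-v|_1$ is affine on $[0,1]^k$. Therefore
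$$f_\sigma(y,z)=\frac1{k+1}\max_{v\in\mathcal V}\Big\{k-|y-v|_1+\tfrac14z_{\sigma(v)}\Big\}\in\mathcal C_d.$$

Let $\Omega_v$ be the set of $y\in[0,1]^k$ for which $v$ is an $\ell_1$-nearest codeword. These sets cover the cube, and they are congruent because the code is linear. So the set $\Omega'_v=(1-1/k)\Omega_v+v/k$ has volume at least $1/(4|\mathcal V|)$. For $y\in\Omega'_v$ and any codeword $v'\ne v$, affinity gives
$$|y-v'|_1-|y-v|_1\ge|v-v'|_1/k\ge\tfrac14.$$
Thus the sets $\Omega'_v$ are disjoint, and on $\Omega'_v$ the maximum is attained at $v$. There we have
$$f_\sigma-f_{\sigma'}=\frac{z_{\sigma(v)}-z_{\sigma'(v)}}{4(k+1)},$$
which gives $\|f_\sigma-f_{\sigma'}\|\ge c/k$. $\square$

## A Appendix

### A.1 A maximal inequality

The following bound is due to Russo and Zou (2016).

**Lemma A.1.** *Let $(Z_r)$ be a finite family of random variables with $\mathbf Ee^{tZ_r}\le e^{t^2v/2}$ for all $t>0$. Then $\mathbf EZ_\tau\le\sqrt{2vH(\tau)}$ for every random index $\tau$, whatever its dependence on the family.*

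**Proof.** Let $p$ be the law of $\tau$. By Jensen's inequality,
$$t\,\mathbf EZ_\tau-H(\tau)=\mathbf E\ln\big(p(\tau)e^{tZ_\tau}\big)\le\ln\sum_rp(r)\mathbf Ee^{tZ_r}\le t^2v/2.$$
Now optimize over $t$. $\square$

### A.2 Polynomial approximation

**Lemma A.2.** *Let $\varphi\in C^\infty[0,1]$. For each $r\ge1$ there is a polynomial $p_r$ of degree at most $r$ with $|\varphi-p_r|\le C_\varphi r^{-12}$ on $[0,1]$. The absolute values of its coefficients sum to at most $C_\varphi6^r$.*

**Proof.** The first assertion is Jackson's theorem (DeVore and Lorentz, 1993, Chapter 7). Expand $p_r$ in the shifted Chebyshev polynomials $T_i(2y-1)$, $i\le r$. Each coefficient in this expansion is at most $2\sup_{[0,1]}|p_r|$ in absolute value. The coefficients of $T_i(2y-1)$ alternate in sign, so their absolute values sum to $T_i(3)\le6^i$. $\square$
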